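\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{\bf Remark}
\newtheorem*{notnn}{\bf Notation}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title{Collisions of a charged particle with a current-carrying wire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a charged particle in the magnetic field of a steady current flowing along a closed curve in $\R^3$, and ask whether it can hit the curve. For symmetric wires this is excluded by a conservation law. We prove that it is excluded for every piecewise smooth wire without cusps, whatever its shape and knot type. It suffices that, between the corners, the unit tangent has a modulus of continuity $\omega$ with $\int_0\d u/\omega(u)=\infty$. This condition is sharp: whenever the integral converges, we construct a wire with modulus $\omega$ which is reached in finite time. For a smooth wire, the distance to the particle cannot decay faster than $1/(t\log t)$.
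\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The magnetic field of a thin wire is singular along the wire, so the Newton--Lorentz equation in this field need not have global solutions. The speed of the particle is constant, and the only obstruction is a collision with the wire. For a straight or circular wire, the symmetry provides a conserved momentum. It contains the vector potential, which diverges logarithmically at the wire, and collisions are therefore impossible. Gasc\'on and Peralta-Salas \cite{GP1,GP2} proved in this way that the wires of several symmetric configurations cannot be reached. To our knowledge the question has remained open for a wire of general shape, even a real analytic or a polygonal one. No conserved momentum is then available.

In this paper we answer the question. Theorem~\ref{thm:main} excludes collisions for all wires whose tangent satisfies Osgood's condition away from finitely many corners. It concerns every trajectory, and not only almost every one. Theorem~\ref{thm:sharp} shows that no weaker modulus of continuity will do. In particular, a wire can be of class $C^{1,\alpha}$ for all $\alpha<1$ and still be hit. Theorem~\ref{thm:rate} bounds the rate at which a particle can approach the wire.

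\medskip
\paragraph{\textbf{Overview}}
The motion around a straight wire is integrable. The particle stays in a cylindrical shell and drifts along the wire, see \cite{Yafaev,ALP}. The paper \cite{ALP} also treats the circular wire, for which it proves the existence of trapped and of scattering orbits and gives numerical evidence of chaos.

Our question belongs to the wider problem of magnetic confinement. Colin de Verdi\`ere and Truc \cite{CT} formulated the expectation that a field which blows up at the boundary of a domain makes the classical dynamics complete. Sufficient conditions were given by Martins for planar and toroidal domains \cite{Martins1,Martins2}, and by Nguyen Duc, Raymond and V\~u Ng\d{o}c for planar domains \cite{NRV}. In these works the field is singular along a hypersurface of class at least $C^2$, and one controls a tangential momentum in coordinates adapted to it. We also use a tangential momentum. Here, however, the singular set has codimension two, it may have corners, and it is in general too rough to have tubular coordinates.

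The dependence on the regularity has a precedent in billiards. Halpern \cite{Halpern} constructed a convex table of class $C^2$ with a trajectory that bounces infinitely often in finite time, and he excluded this for positively curved tables with bounded third derivative. Theorem~\ref{thm:sharp} is a phenomenon of the same kind. Its proof has to deal with the non-locality of the Biot--Savart law: every piece of the wire acts on the whole trajectory.

\begin{notnn}
The letters $C$ and $c$ denote positive constants which may change from line to line. Until Section~\ref{sec:sharp} they depend only on the wire, its modulus of continuity and the coupling constant. Along a trajectory we write $v=\dot x$, and $\rho(t)$ for $\rho(x(t))$, and similarly for other functions of the position.
\end{notnn}

\subsection{Wires and their regularity}
A \emph{wire} is an oriented simple closed curve $\Gamma\subset\R^3$ which is piecewise $C^1$ and has no cusp. That is, at each of its finitely many \emph{corners} the two one-sided unit tangents are neither equal nor opposite. We write $\gamma:\R/\ell\Z\to\R^3$ for the arclength parametrisation and $T=\gamma'$. By compactness,
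\begin{equation}\label{eq:chord}
|\gamma(s)-\gamma(s')|\ge c\,|s-s'|,
\end{equation}
where $|s-s'|$ is the distance in $\R/\ell\Z$. We set
\[
\rho(x):=\dist(x,\Gamma),\qquad r(x):=\min\big(1,\dist(x,\{\text{corners}\})\big),
\]
with $r\equiv1$ if there is no corner. Both functions are $1$-Lipschitz.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ which vanishes at $0$ only. Note that $\omega(u)/u$ is nonincreasing. The wire is \emph{piecewise $C^{1,\omega}$} if $|T(s)-T(s')|\le C\omega(|s-s'|)$ on each arc without corners. If moreover there is no corner, it is \emph{of class $C^{1,\omega}$}.

\subsection{Definition of the dynamics}
We normalise the Biot--Savart field so that a straight wire creates a field of strength $1/\rho$:
\begin{equation}\label{eq:BS}
B(x):=\frac12\int_{\R/\ell\Z}T(s)\times\frac{x-\gamma(s)}{|x-\gamma(s)|^3}\,\d s .
\end{equation}
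Parametrised by arclength, the path of the particle solves
\begin{equation}\label{eq:NL}
\ddot x=k\,\dot x\times B(x),\qquad |\dot x|=1 .
\end{equation}
For a charge $q$, a current $I$ and a momentum of size $p$, the coupling constant is $k=\mu_0|qI|/(2\pi p)>0$, for a suitable orientation of $\Gamma$. This holds for a relativistic particle as well.

A \emph{trajectory} is a maximal solution of \eqref{eq:NL} in $\R^3\setminus\Gamma$. If its interval of definition has a finite endpoint $t_*$, then $x(t)$ converges to a point of $\Gamma$ as $t\to t_*$, and we speak of a \emph{collision}. Reversing time amounts to reversing the orientation of $\Gamma$, so in the proofs we consider collisions and rates for positive times only.

\subsection{Main theorems}

\begin{theorem}\label{thm:main}
Let $\omega$ be a modulus satisfying Osgood's condition
\begin{equation}\label{eq:osgood}
\int_0^1\frac{\d u}{\omega(u)}=\infty,
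\end{equation}
and let $\Gamma$ be a piecewise $C^{1,\omega}$ wire. Then, for every $k>0$, every trajectory is defined for all $t\in\R$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
There is a set $E\subset(0,\infty)$, without accumulation point in $[0,\infty)$, with the following property. Let $k\in(0,\infty)\setminus E$ and let $\omega$ be a modulus for which \eqref{eq:osgood} fails. Then there is a planar wire of class $C^{1,\omega}$, which is $C^\infty$ except at one point, and a trajectory which reaches this point in finite time.
\end{theorem}

Taking $\omega(u)=u$, and then $\omega(u)=u\log^2u$ near $0$, we obtain the following.

\begin{corollary}
No charged particle reaches a smooth, piecewise smooth or polygonal wire. There is a wire of class $C^{1,\alpha}$ for all $\alpha<1$ which is reached in finite time.
\end{corollary}

\begin{theorem}\label{thm:rate}
Let $\Gamma$ be of class $C^{1,\omega}$ and let $k>0$. There are $\lambda,\rho_*,C>0$ such that the following holds for every trajectory. Set $d:=\lambda\min(\rho(0),\rho_*)$. At any time $t$ with $\rho(t)\le d$ we have
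\begin{equation}\label{eq:rate1}
\int_{\rho(t)}^{d}\frac{\d u}{\omega(u)}\le C|t| .
\end{equation}
If $\Gamma$ is $C^\infty$, we also have
\begin{equation}\label{eq:rate2}
\rho(t)\,|\log\rho(t)|\ge\frac1{C|t|}.
\end{equation}
\end{theorem}

\begin{rem}\label{rem:scope}
Theorem~\ref{thm:main} also holds for finitely many disjoint wires with non-zero currents. Indeed its proof takes place near the collision point, and an additional smooth field affects neither Lemma~\ref{lem:field} nor Lemma~\ref{lem:blowup}.

It does not hold for circuits with junctions. Let a current run along a segment and return in equal parts along two arcs, which are exchanged by the half-turn about the axis of the segment. On the rest of the axis $B$ is parallel to the axis, so a particle can follow the axis straight into a junction.

We do not know whether $E$ can be taken empty, nor whether $\inf_t\rho(t)>0$ for every trajectory around a smooth wire.
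\end{rem}

\subsection{Organization of the paper}
In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from three auxiliary lemmas. Section~\ref{sec:BS} studies the field near the wire and constructs an almost conserved momentum. Section~\ref{sec:model} treats two model wires, the line and the wedge. The auxiliary lemmas and Theorem~\ref{thm:rate} are proved in Section~\ref{sec:aux}. Section~\ref{sec:sharp} contains the proof of Theorem~\ref{thm:sharp}, except for one computation, which is given in the appendix.

\section{Proof of the main theorem}\label{sec:main}

\subsection{Strategy}
At distance $\rho$ from the wire, the particle gyrates in a time of order $\rho$. We find a quantity $J=-k\log\rho+O(1)$ which, away from the corners, changes by $O(\omega(\rho))$ during this time. Dividing the distance by a large constant thus takes a time at least of order $\rho/\omega(\rho)$. Summing over the scales gives Osgood's integral.

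Near a corner there are two regimes. If $\rho\ll r$, the particle drifts along the current, and the corner perturbs $J$ only slightly. If $\rho$ is comparable to $r$, the wire looks like a wedge, and a wedge expels every particle.

\subsection{Auxiliary lemmas}
Throughout Sections~\ref{sec:main}--\ref{sec:aux}, $\Gamma$ is piecewise $C^{1,\omega}$. Given $M\ge2$, we say that a trajectory \emph{crosses the shell of radius $R$} during $[a,b]$ if
\[
\rho(a)=R,\qquad \rho(b)=R/M,\qquad R/M\le\rho\le R\ \text{ on }[a,b].
\]

\begin{lemma}\label{lem:cross}
There is $\sigma_0>0$ such that, for each sufficiently large $M$, there is $C_0$ with the following property. If a trajectory crosses the shell of radius $R$ during $[a,b]$, and $\rho\le\sigma_0r$ on $[a,b]$, then
\[
1\le C_0\int_a^b\Big(\frac{\omega(R)}{R}+\frac{\rho}{r^2}\Big)\d t .
\]
\end{lemma}

We fix such an $M$. Let $R_j:=R_0M^{-j}$. A trajectory which goes from $\rho\ge R_0$ to $\rho\le R_m$ crosses the shells of radii $R_0,\dots,R_{m-1}$ during successive intervals $[a_j,b_j]$ with disjoint interiors. Indeed, take for $b_j$ the first time at which $\rho=R_{j+1}$, and for $a_j$ the last earlier time at which $\rho=R_j$. The sequence $R_j/\omega(R_j)$ is nonincreasing, and
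\begin{equation}\label{eq:shellsum}
\int_{R_{j+1}}^{R_j}\frac{\d u}{\omega(u)}\le\frac{R_j}{\omega(R_{j+1})}\le M\frac{R_j}{\omega(R_j)} .
\end{equation}

The next two lemmas concern a neighbourhood of a corner. We place the corner at the origin, so that $r=|x|$ there. Let $e_+\neq e_-$ be the unit vectors pointing from the corner along the outgoing and the incoming arm, respectively. For small $\sigma_1$ and $r_1$, the set $\{0<|x|\le r_1,\ \rho\le\sigma_1|x|\}$ is contained in two narrow cones around $e_+$ and $e_-$ which meet only at $0$. We call its two parts $U_+$ and $U_-$.

\begin{lemma}\label{lem:drift}
There is $\tau>0$ such that the following holds for $\sigma_1$ and $r_1$ small enough. If $x(t)\in U_\pm$ and $\rho=\rho(t)$, then the trajectory is defined on $[t-\tau\rho,t+\tau\rho]$, and
\[
\pm\big(r(t+\tau\rho)-r(t)\big)\ge\rho,\qquad \pm\big(r(t)-r(t-\tau\rho)\big)\ge\rho .
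\]
\end{lemma}

\begin{lemma}\label{lem:expel}
For every $\sigma>0$ there is $r_2>0$ with the following property. If $|x(t)|\le r_2$ and $\rho(t)\ge\sigma|x(t)|$, then $|x(t')|\ge2|x(t)|$ at some time $t'>t$ in the interval of definition.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}
Assume that $x(t)\to x_*\in\Gamma$ as $t\uparrow t_*<\infty$. Then $\rho(t)\le t_*-t$.

\subsubsection{A first contradiction}\label{sec:first}
We show that we cannot have
\begin{equation}\label{eq:hug}
\lim_{t\uparrow t_*}\frac{\rho(t)}{r(t)}=0\qquad\text{and}\qquad\liminf_{t\uparrow t_*}\frac{r(t)}{t_*-t}>0 .
\end{equation}
Since \eqref{eq:hug} holds if $x_*$ is not a corner, this settles that case.

Assume \eqref{eq:hug} and let $\delta:=(4C_0\log M)^{-1}$. Choose $t_0$ such that $\rho\le\sigma_0r$ and $\rho/r^2\le\delta/(t_*-t)$ on $[t_0,t_*)$. With $R_0:=\rho(t_0)$, the trajectory crosses all the shells of radii $R_j$, $j\geq0$, after time $t_0$. Lemma~\ref{lem:cross} gives
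\[
1\le C_0(b_j-a_j)\frac{\omega(R_j)}{R_j}+C_0\delta\log\frac{t_*-a_j}{t_*-b_j}.
\]
Call $j$ \emph{slow} if the first term on the right is at least $\frac12$. If $j$ is not slow, then $t_*-b_j\le M^{-2}(t_*-a_j)$. Hence, if $F(n)$ of the indices $j<n$ are not slow,
\[
R_0M^{-n}=\rho(b_{n-1})\le t_*-b_{n-1}\le M^{-2F(n)}(t_*-t_0).
\]
So $F(n)-n/2$ is bounded above, and there is an integer $j_0$ such that the $i$-th slow index is at most $2i+j_0$ for all $i\ge1$. By monotonicity,
\[
t_*-t_0\ge\frac1{2C_0}\sum_{j\text{ slow}}\frac{R_j}{\omega(R_j)}\ge\frac1{2C_0}\sum_{i\ge1}\frac{R_{2i+j_0}}{\omega(R_{2i+j_0})} .
\]
The last series diverges, by monotonicity, \eqref{eq:shellsum} and \eqref{eq:osgood}. This is a contradiction.

\subsubsection{Case of a corner with $\rho/r\to0$}
For $t$ close to $t_*$ the trajectory stays in one of the sets $U_\pm$. Given such a time $t_0$, define $t_{i+1}:=t_i+\tau\rho(t_i)$. By Lemma~\ref{lem:drift}, all the $t_i$ are smaller than $t_*$. Hence $\rho(t_i)\to0$, which forces $t_i\to t_*$ and $r(t_i)\to0$.

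In $U_+$ the sequence $r(t_i)$ would be increasing, which is impossible. In $U_-$ the lemma gives
\[
r(t_0)\ge\sum_{i\ge0}\rho(t_i)=\frac{t_*-t_0}{\tau}.
\]
As $t_0$ was arbitrary, \eqref{eq:hug} holds. This was excluded in Section~\ref{sec:first}.

\subsubsection{Case of a corner with $\limsup\rho/r>0$}
Choose $0<\sigma<\limsup\rho/r$ with $\sigma\le\sigma_1$ and $\tau\sigma\le\frac12$. Choose $t_1$ with $\rho(t_1)\ge\sigma r(t_1)$, so late that $|x|\le\min(r_1,r_2)$ on $[t_1,t_*)$. Since $r\to0$, the function $r$ attains its maximum over $[t_1,t_*)$ at some time $t_2$.

Lemma~\ref{lem:expel}, applied at $t_1$, gives $r(t_2)\ge2r(t_1)$. Hence $t_2-t_1\ge r(t_2)/2$. Applied at $t_2$, the same lemma shows that $\rho(t_2)<\sigma r(t_2)$, as otherwise the maximum would be exceeded. Therefore $x(t_2)\in U_+\cup U_-$ and $t_2-\tau\rho(t_2)\ge t_1$. By Lemma~\ref{lem:drift}, both times $t_2\pm\tau\rho(t_2)$ lie in $[t_1,t_*)$, and at one of them $r$ is larger than $r(t_2)$. This contradiction ends the proof.\qed

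\section{The Biot--Savart field near the wire}\label{sec:BS}

\subsection{Comparison with the tangent line}
If $\gamma(s)$ is not a corner, let $N_s(y)$ be the component of $y-\gamma(s)$ orthogonal to $T(s)$. The field of the tangent line at $\gamma(s)$ is
\[
B_s(y):=\frac{T(s)\times N_s(y)}{|N_s(y)|^2}.
\]
The difference $B-B_s$ need not be $O(\omega(\rho)/\rho)$. Already for a smooth wire it contains a term in $\log\rho$, see \eqref{eq:expansion}. Its gradient, however, satisfies a bound without logarithmic loss. This is what leads to the exact condition \eqref{eq:osgood}.

\begin{lemma}\label{lem:field}
There are $\sigma_0,C>0$ such that the following holds. Let $x$ satisfy $0<\rho\le\sigma_0r$, where $\rho=\rho(x)$ and $r=r(x)$, and let $\gamma(s)$ be a point of $\Gamma$ nearest to $x$. Then for $|y-x|\le\rho/2$,
\[
|B(y)|\le\frac C\rho,\qquad|\nabla(B-B_s)(y)|\le C\Big(\frac{\omega(\rho)}{\rho^2}+\frac1{r^2}\Big).
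\]
\end{lemma}

\begin{proof}
We may assume that $s=0$, $\gamma(0)=0$ and $\sigma_0\le\frac12$. Write $e=T(0)$. For a small constant $c_0$, the arc $|u|\le u_0:=c_0r$ contains no corner, and on it
\[
|T(u)-e|\le C\omega(|u|),\qquad|\gamma(u)-ue|\le C|u|\,\omega(|u|)\le|u|/4 .
\]
We have $x\perp e$, hence $|y-ue|\ge\frac12\sqrt{\rho^2+u^2}$. The segment from $ue$ to $\gamma(u)$ thus stays at distance at least $\frac14\sqrt{\rho^2+u^2}$ from $y$.

The field $B_s$ is given by \eqref{eq:BS} for the line $u\mapsto ue$. We differentiate the two integrands in $y$ and compare them by the mean value theorem. The range $|u|\le u_0$ contributes to $|\nabla(B-B_s)|$ at most
\[
C\int_{\R}\frac{\omega(|u|)\,\d u}{(\rho^2+u^2)^{3/2}}\le C\omega(\rho)\int_\R\frac{(1+|u|/\rho)\,\d u}{(\rho^2+u^2)^{3/2}}\le C\frac{\omega(\rho)}{\rho^2}.
\]
It contributes to $|B|$ at most $C\int_\R(\rho^2+u^2)^{-1}\d u\le C/\rho$.

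Now let $|u|\ge u_0$, with $|u|\le\ell/2$ in the case of the wire. By \eqref{eq:chord}, both $\gamma(u)$ and $ue$ are at distance at least $c|u|$ from $y$, provided $\sigma_0$ is small. This range contributes $O(r^{-2})$ to the gradients and $O(r^{-1})$ to $B$.
\end{proof}

\subsection{An almost conserved momentum}
Along a trajectory we define
\[
J(t,s):=T(s)\cdot v-k\log|N_s(x)|-k\,N_s(x)\cdot\big(B(x)\times T(s)\big).
\]
The first two terms form the conserved momentum of the tangent line. The third one compensates for the slowly varying part of $B-B_s$. If $\rho(t)\le\sigma_0r(t)$ and $\gamma(s)$ is nearest to $x(t)$, then Lemma~\ref{lem:field} gives
\begin{equation}\label{eq:Jlog}
|J(t,s)+k\log\rho(t)|\le C_1 .
\end{equation}

\begin{lemma}\label{lem:step}
Let $\sigma_0$ be small enough, and assume that $\rho=\rho(t)$ and $r=r(t)$ satisfy $\rho\le\sigma_0r$. Let $|t'-t|\le\rho/2$, and let $\gamma(s)$, $\gamma(s')$ be nearest to $x(t)$, $x(t')$. Then
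\[
|J(t',s')-J(t,s)|\le C\big(\omega(\rho)+\rho^2/r^2\big).
\]
\end{lemma}

\begin{proof}
We first keep $s$ fixed and write $e=T(s)$, $N=N_s(x)$ and $Z=(B-B_s)(x)$. Between $t$ and $t'$ we have $\rho/2\le|N|\le3\rho/2$. Since $B_s\times e=N/|N|^2$,
\[
J=e\cdot v-k\log|N|-k-k\,N\cdot(Z\times e),\qquad
e\cdot\dot v=k\frac{v\cdot N}{|N|^2}+k\,v\cdot(Z\times e).
\]
The vectors $\dot N$ and $v$ differ by a multiple of $e$. Therefore
\[
\partial_tJ=-k\,N\cdot(\dot Z\times e).
\]
By Lemma~\ref{lem:field}, $|J(t',s)-J(t,s)|\le C(\omega(\rho)+\rho^2/r^2)$.

Next we change $s$ into $s'$ at the point $x'=x(t')$. We have $|\gamma(s')-\gamma(s)|\le3\rho$, so $|s'-s|\le C\rho$ by \eqref{eq:chord}. For small $\sigma_0$ there is no corner between $s$ and $s'$. Hence $|T(s')-T(s)|\le C\omega(\rho)$, and the component of $\gamma(s')-\gamma(s)$ orthogonal to $T(s)$ is $O(\rho\,\omega(\rho))$. It follows that
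\[
|N_{s'}(x')-N_s(x')|\le C\rho\,\omega(\rho).
\]
Both vectors have length between $\rho/2$ and $3\rho/2$, and $|B(x')|\le C/\rho$. So each of the three terms of $J$ changes by $O(\omega(\rho))$.
\end{proof}

\subsection{Smooth wires}
Let $\Gamma$ be $C^\infty$ and set $\kappa:=T'$. In a tubular neighbourhood we write $x=\gamma(s)+N$ with $N=\rho V$, $|V|=1$ and $V\perp T(s)$. We use the following expansion, in the form proved by Sok and Solovej \cite[Section~3.2 and Appendix~A]{SS}. Uniformly as $\rho\to0$,
\begin{equation}\label{eq:expansion}
B(x)=\Big(\frac1\rho+\frac{\kappa\cdot V}2\Big)T\times V-\frac{\log\rho}2\,T\times\kappa+B_{\mathrm f}(s)+O(\rho|\log\rho|).
\end{equation}
Here $B_{\mathrm f}(s)$ is the finite part of the integral \eqref{eq:BS} at $x=\gamma(s)$, plus a constant multiple of $T\times\kappa$. It is smooth in $s$, because the integrand at the parameter $s+u$ is the quotient by $|u|$ of a smooth function of $(s,u)$.

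\begin{lemma}\label{lem:smooth}
Let $h:=1-\kappa\cdot N$ and
\[
G:=\log\rho-\tfrac12(\kappa\cdot N)\log\rho+N\cdot(B_{\mathrm f}\times T).
\]
Near $\Gamma$, the quantity $\tilde J:=h\,T\cdot v-kG$ satisfies $\tilde J=-k\log\rho+O(1)$ and $\frac{\d}{\d t}\tilde J=O(\rho|\log\rho|)$.
\end{lemma}

\begin{proof}
The first claim is clear. We have $h\dot s=T\cdot v$ and $\dot N=v-\dot sT$. Hence $\dot\rho=V\cdot v$ and $\dot h=-\kappa\cdot v+O(\rho)$. The terms in $(\kappa\cdot v)(T\cdot v)$ cancel, and
\[
\frac{\d}{\d t}(h\,T\cdot v)=k\,v\cdot(hB\times T)+O(\rho).
\]
By \eqref{eq:expansion},
\[
hB\times T=\frac V\rho-\frac{\kappa\cdot V}2\,V-\frac{\log\rho}2\,\kappa+B_{\mathrm f}\times T+O(\rho|\log\rho|).
\]
The scalar product of the right-hand side with $v$ is $\dot G+O(\rho|\log\rho|)$.
\end{proof}

\section{Two model wires}\label{sec:model}

\subsection{The line}
Consider a line through $0$, oriented by a unit vector $e$. Let $N$ be the component of $x$ orthogonal to $e$, and let $\rho=|N|$. The drift along the line is classical \cite{Yafaev,ALP}. We need a lower bound for it which is uniform and stable under perturbation.

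\begin{lemma}\label{lem:line}
Let $x(t)$, $a\le t\le b$, solve \eqref{eq:NL} for a field $e\times N/\rho^2+B'$, and set $\mu:=(1+2k)^{-1}$. Then
\begin{gather}
\Big|\frac{\d}{\d t}(e\cdot v-k\log\rho)\Big|\le k|B'|,\label{eq:line1}\\
e\cdot\big(x(b)-x(a)\big)\ge\mu(b-a)-\frac2k\big(\rho(a)+\rho(b)\big)-3\int_a^b\rho|B'|\,\d t .\label{eq:line2}
\end{gather}
\end{lemma}

\begin{proof}
Let $w=e\cdot v$ and $U=(1-\mu w)\,N\cdot v$, so that $|U|\le2\rho$. Assume first that $B'=0$. Then
\[
\dot w=k\dot\rho/\rho,\qquad\frac{\d}{\d t}(N\cdot v)=1-w^2-kw .
\]
We use $N\cdot v=\rho\dot\rho$, $\dot\rho^2\le1-w^2$ and $1-\mu-\mu k=\mu k$ to get
\[
\dot U=(1-\mu w)(1-w^2-kw)-\mu k\dot\rho^2\ge-kw+\mu kw^2+\mu k(1-w^2)=k(\mu-w).
\]
The field $B'$ changes $\dot w$ by at most $k|B'|$, and $\dot U$ by at most $3k\rho|B'|$. This gives \eqref{eq:line1} and, after integration, \eqref{eq:line2}.
\end{proof}

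In particular, for $B'=0$ all trajectories are global and $e^{-2/k}\le\rho(t)/\rho(0)\le e^{2/k}$.

\subsection{The wedge}
Here we write $x=rn$ with $r=|x|$. A current flowing outwards along the ray $\R_+e$ contributes
\[
B^{e}(x)=\frac{e\times n}{2r(1-e\cdot n)}
\]
to \eqref{eq:BS}. The \emph{wedge} consists of an incoming ray $\R_+e_-$ and an outgoing ray $\R_+e_+$, with $e_+\ne e_-$. Its field $B^{\mathrm w}=B^{e_+}-B^{e_-}$ is homogeneous of degree $-1$ and orthogonal to $n$. A direct computation gives
\begin{equation}\label{eq:psi}
B^{\mathrm w}\times n=\nabla\psi,\qquad\psi(x):=\frac12\log\frac{1-e_+\cdot n}{1-e_-\cdot n}.
\end{equation}
The field $B^{\mathrm w}$ has no zero. Indeed $-2rB^e\times n=(e-(e\cdot n)n)/(1-e\cdot n)$ is the stereographic projection of $e$ from $n$, which is injective in $e$.

The next proof rests on a monotone quantity, as does McGehee's analysis of triple collisions \cite{McGehee}.

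\begin{lemma}\label{lem:wedge}
Every trajectory of the wedge is unbounded in forward time.
\end{lemma}

\begin{proof}
Suppose that a trajectory is bounded on its maximal interval $[0,t_*)$. If $t_*<\infty$, it converges to a point of the wedge. Near an interior point of a ray, $B^{\mathrm w}$ is the field of a line plus a bounded field, so \eqref{eq:line1} excludes such a limit. Hence either $t_*=\infty$, or $r(t)\to0$ and $r(t)\le t_*-t$.

By \eqref{eq:psi}, the function $W:=\dot r-k\psi$ satisfies
\[
\dot W=\frac{1-\dot r^2}{r}\ge0 .
\]

Assume first that $W$ is bounded. Then $n$ stays in a compact subset of the unit sphere minus $\{e_+,e_-\}$, and $\int_0^{t_*}(1-\dot r^2)r^{-1}\d t<\infty$. Take $t_j\to t_*$ and consider the rescaled solutions
\[
u\mapsto x\big(t_j+r(t_j)u\big)/r(t_j),\qquad0\le u\le\tfrac12 .
\]
They stay in a fixed compact set disjoint from the wedge. So a subsequence converges in $C^1$ to a solution. The above integral is scale invariant and its tails tend to $0$, so the limit has $\dot r^2\equiv1$. It is therefore a radial straight motion, and $n\times B^{\mathrm w}=0$ along it. This is impossible, since $B^{\mathrm w}\perp n$ and $B^{\mathrm w}\ne0$.

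Assume now that $W\to+\infty$. Then $n\to e_+$, and the distance $\rho$ to the line $\R e_+$ is $o(r)$. The field of this line is $B^{e_+}-B^{-e_+}$. It differs from $B^{\mathrm w}$ by $B'=B^{-e_+}-B^{e_-}$, which is $O(1/r)$ for $n$ near $e_+$. By \eqref{eq:line2}, for $a<b$ close to $t_*$,
\[
e_+\cdot\big(x(b)-x(a)\big)\ge\frac\mu2(b-a)-\frac2k\big(\rho(a)+\rho(b)\big).
\]
If $t_*=\infty$, this contradicts boundedness. If $t_*<\infty$, we let $b\to t_*$ and obtain $e_+\cdot x(a)\le2\rho(a)/k=o(r(a))$ as $a\to t_*$. This contradicts $n\to e_+$.
\end{proof}

\subsection{Convergence to the models}
We return to the wire $\Gamma$, with a corner at the origin.

\begin{lemma}\label{lem:blowup}
\emph{(a)} As $\lambda\to0^+$, $\lambda B(\lambda y)\to B^{\mathrm w}(y)$ locally uniformly outside the wedge.

\emph{(b)} Let $x_j\in U_\pm\setminus\Gamma$, with a fixed sign, satisfy $x_j\to0$ and $\rho_j:=\rho(x_j)=o(|x_j|)$. Along a subsequence, $\rho_jB(x_j+\rho_jy)$ converges to the field of a line, locally uniformly outside this line. The line is oriented by $\pm e_\pm$ and is at distance $1$ from $y=0$.
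\end{lemma}

\begin{proof}
The rescaled field is the field \eqref{eq:BS} of the rescaled wire. Parametrise the latter by arclength $u$, starting from the corner in (a) and from a point nearest to $x_j$ in (b). In (b), pass to a subsequence along which the rescaled starting points converge, and note that the corner recedes to infinity. In both cases the parametrisations and their derivatives converge to those of the model, uniformly on bounded sets. For $y$ in a compact set disjoint from the model, \eqref{eq:chord} shows that the integrands are eventually $O((1+u^2)^{-1})$. The claim follows by dominated convergence.
\end{proof}

Equation \eqref{eq:NL} is invariant when space and time are rescaled together with the wire. By continuous dependence, if the rescaled initial data converge to a point outside the model wire, then the rescaled trajectories exist and converge on every compact interval on which the model trajectory is defined.

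\section{Proof of the auxiliary lemmas}\label{sec:aux}

\subsection{Crossing a shell (Proof of Lemma~\ref{lem:cross})}
Take $M\ge2$ with $k\log M\ge2C_1+1$. Since $b-a\ge R/2$, we can divide $[a,b]$ into equal steps of length between $R/(4M)$ and $R/(2M)$. At each division point we choose a nearest point of $\Gamma$ and evaluate $J$.

Lemma~\ref{lem:step} applies to each step, and during a step $\rho$ and $r$ change by a factor of at most $2$. So the change of $J$ over a step is at most $C_0$ times the integral of $\omega(R)/R+\rho/r^2$ over that step. By \eqref{eq:Jlog}, the total change of $J$ is at least $k\log M-2C_1\ge1$.\qed

\subsection{Drift along an arm (Proof of Lemma~\ref{lem:drift})}
Choose $\tau$ with $\mu\tau\ge2+4e^{2/k}/k$. If the lemma fails for arbitrarily small $\sigma_1$ and $r_1$, it fails for a sequence of trajectories whose positions $x_j$ at time $0$ are as in Lemma~\ref{lem:blowup}(b). Rescale about $x_j$ by $\rho_j$. Along a subsequence, the trajectories are defined on $[-\tau,\tau]$ and converge to a trajectory $y(t)$ of a line oriented by $e=\pm e_\pm$. It starts from $y(0)=0$, at distance $1$ from the line. By Lemma~\ref{lem:line},
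\[
e\cdot y(\tau)\ge2,\qquad-e\cdot y(-\tau)\ge2 .
\]
Moreover $(|x_j+\rho_jy|-|x_j|)/\rho_j\to e_\pm\cdot y=\pm e\cdot y$, locally uniformly in $y$. So the conclusion of the lemma holds for large $j$, a contradiction.\qed

\subsection{Expulsion from a corner (Proof of Lemma~\ref{lem:expel})}
Otherwise there are trajectories with initial points $x_j\to0$ and $\rho(x_j)\ge\sigma|x_j|$, which remain in the ball of radius $2|x_j|$ for their whole future. Rescale by $|x_j|$. Along a subsequence the initial data converge, and the limit point is at distance at least $\sigma$ from the wedge. By Lemma~\ref{lem:wedge}, the corresponding trajectory of the wedge reaches the sphere of radius $3$ within its interval of definition. By Lemma~\ref{lem:blowup}(a), the rescaled trajectories leave the ball of radius $2$ for large $j$, a contradiction.\qed

\subsection{Rate of approach (Proof of Theorem~\ref{thm:rate})}
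Here $r\equiv1$. Take $\lambda=1/M$, $\rho_*\le\sigma_0$ and $R_0=\min(\rho(0),\rho_*)$, so that $d=R_1$. For $R\le1$ we have $R\le C\omega(R)/R$. By Lemma~\ref{lem:cross}, crossing the shell of radius $R_j$ therefore takes a time at least $cR_j/\omega(R_j)$. If $R_{m+1}<\rho(t)\le R_m$ with $m\ge1$, then by monotonicity and \eqref{eq:shellsum},
\[
t\ge c\sum_{j=0}^{m-1}\frac{R_j}{\omega(R_j)}\ge c\sum_{j=1}^{m}\frac{R_j}{\omega(R_j)}\ge\frac cM\int_{\rho(t)}^{R_1}\frac{\d u}{\omega(u)} .
\]
This is \eqref{eq:rate1}.

If $\Gamma$ is smooth, we increase $M$ and decrease $\rho_*$ so that the quantity $\tilde J$ of Lemma~\ref{lem:smooth} changes by at least $1$ across any shell of radius $R\le\rho_*$. Such a crossing then takes a time at least $c/(R|\log R|)$. If $\rho(t)\le d$, the trajectory has crossed the shell of radius $M\rho(t)$, and \eqref{eq:rate2} follows.\qed

\section{A wire that is reached}\label{sec:sharp}

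We prove Theorem~\ref{thm:sharp}. We place small bumps on a straight piece of wire, each of which brings the particle slightly closer. Each bump has to be in phase with the gyration of the particle. The phase in turn depends on all the bumps, including the later ones. We resolve this circularity by a fixed point argument.

\subsection{Planar wires}
Let $\Omega\subset\R^2=\R^2\times\{0\}$ be a bounded $C^1$ Jordan domain, and let $\Gamma=\partial\Omega$ be oriented counterclockwise, with outer normal $\nu$. For $z\in\Omega$ we have $B(z)=(0,0,b(z))$, where
\begin{equation}\label{eq:planar}
b(z)=\frac12\int_{\partial\Omega}\frac{\nu\cdot(w-z)}{|w-z|^3}\,\d s(w)=\frac12\int_{\R^2\setminus\Omega}\frac{\d w}{|w-z|^3}>0 .
\end{equation}
The second equality is the divergence theorem in the plane. A particle launched in the plane stays in the plane. If its velocity is written $(-\cos\phi,\sin\phi)$, then \eqref{eq:NL} becomes $\dot\phi=kb$. So we may use $\phi$ as the independent variable:
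\begin{equation}\label{eq:ode}
\frac{\d z}{\d\phi}=\frac{(-\cos\phi,\sin\phi)}{k\,b(z)} .
\end{equation}

We write $z=(\xi,\eta)$. For the upper half-plane, \eqref{eq:planar} gives $b=1/\eta$. The solution $z_0=(\xi_0,\eta_0)$ with $z_0(0)=(0,1)$ is then
\[
\eta_0(\phi)=e^{(1-\cos\phi)/k},\qquad\xi_0(\phi)=-\frac1k\int_0^\phi\eta_0(\theta)\cos\theta\,\d\theta .
\]
It satisfies $z_0(\phi+2\pi)=z_0(\phi)+(D,0)$, where
\begin{equation}\label{eq:D}
D=\frac2k\int_0^{\pi/2}\big(e^{(1+\cos\theta)/k}-e^{(1-\cos\theta)/k}\big)\cos\theta\,\d\theta>0 .
\end{equation}
The first order effect of a deformation of the wire is described by the continuous function
\[
K(a):=\frac12\int_\R\frac{\eta_0'(\phi)\,\d\phi}{|z_0(\phi)-(a,0)|^3},\qquad a\in\R,
\]
which plays the role of a Melnikov function. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:K}
The set $E$ of those $k>0$ for which $K(-1)=0$ has no accumulation point in $[0,\infty)$.
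\end{lemma}

\subsection{Passage over one bump}
Fix $k\notin E$ and choose $g\in C_c^\infty(\R)$ with $\int gK=1$. From now on, the constants $C$ and $c$ depend only on $k$ and $g$. Choose $A$ such that $\supp g\subset[-A,A]$ and $|\xi_0(\phi)-D\phi/2\pi|\le A$ for all $\phi$. For an integer $L\geq1$, set
\[
Q_L:=[-LD-A-1,\,LD+A+1]\times[\tfrac12,\,2e^{2/k}],
\]
and define
\[
\beta_g(z):=\frac12\int_\R\frac{g(a)\,\d a}{|z-(a,0)|^3}.
\]

\begin{lemma}\label{lem:passage}
For each sufficiently large $L$ there is $\eps_L>0$ with the following property. Let $0<\eps\le\eps_L$, and let $b$ be a smooth function on $Q_L$ with
\[
|b-1/\eta-\eps\beta_g|\le\eps/L^2 .
\]
Then the solution of \eqref{eq:ode} with $z(-2\pi L)=(-LD,1)$ stays in the interior of $Q_L$ up to $\phi=2\pi L$, and
\[
z(2\pi L)=(LD+p,\,e^{-q\eps})\qquad\text{with }|p|\le1,\quad\tfrac12\le q\le2 .
\]
\end{lemma}

\begin{proof}
Write $b=1/\eta+\beta$, so that $|\beta|\le C\eps$ on $Q_L$. By Gronwall's lemma, $|z-z_0|\le C_L\eps$ on $[-2\pi L,2\pi L]$. For small $\eps$ this shows that $z$ stays in the interior of $Q_L$ and that $|p|\le1$. Next,
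\[
\frac{\d\log\eta}{\d\phi}=\frac{\sin\phi}k-\frac{\sin\phi}k\,\frac{\eta\beta}{1+\eta\beta}.
\]
We integrate and use $\eta_0'=\eta_0\sin\phi/k$. This yields
\[
\Big|q-\int_{-2\pi L}^{2\pi L}\beta_g(z_0(\phi))\,\eta_0'(\phi)\,\d\phi\Big|\le\frac CL+C_L\eps .
\]
By Fubini's theorem, the integral tends to $\int gK=1$ as $L\to\infty$. We take $L$ large and then $\eps$ small.
\end{proof}

\subsection{A compact family of wires}
Let $\omega$ be a modulus with $\int_0^1\d u/\omega(u)<\infty$. Then $u/\omega(u)$ decreases to $0$ as $u\downarrow0$. The integral stays finite if we replace $\omega(u)$ by the smaller modulus $\min(\omega(u),\sqrt u)$. So we may assume that $\omega(u)\le\sqrt u$.

We will choose $L$ large, with $LD\ge6A+10$, and then $R_0\in(0,\frac1{16}]$ small. Consider the set
\[
\cK:=\prod_{n\ge0}\big([-1,1]\times[\tfrac12,2]\big),
\]
which is convex and compact in the product topology. Given $(p_n,q_n)_{n\geq0}\in\cK$, we set $X_0:=0$ and define
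\begin{equation}\label{eq:rec}
\eps_n:=\omega(R_n),\qquad R_{n+1}:=R_ne^{-q_n\eps_n},\qquad X_{n+1}:=X_n+(2LD+p_n)R_n .
\end{equation}
Since $\eps_n\le\frac14$, we have $R_{n+1}\ge R_n/2$ and $R_n-R_{n+1}\ge\eps_nR_n/4$. Consequently
\begin{equation}\label{eq:sums}
\sum_nR_n\le4\int_0^{R_0}\frac{\d u}{\omega(u)},\qquad\sum_n\eps_n^3\le\sum_n\eps_nR_n\le4R_0 .
\end{equation}
This is where the failure of Osgood's condition is used. For small $R_0$, the $X_n$ increase to a limit $X_\infty\le\frac12$. As $R_n$ is decreasing, \eqref{eq:sums} also shows that $R_n\to0$ uniformly on $\cK$.

The $n$-th bump is centred at $c_n:=X_n+LDR_n$ and is given by
\[
f_n(\xi):=\eps_nR_n\,g\Big(\frac{\xi-c_n}{R_n}\Big).
\]
We set $f:=\sum_nf_n$ and $Q^{(n)}:=(c_n,0)+R_nQ_L$.

For $m\ne n$, let $S_{mn}$ be the sum of the $R_j$ over the indices $j$ between $m$ and $n$, with $j=m$ included and $j=n$ excluded. Then $S_{mn}\ge\max(R_m,R_n/2)$ and $|c_m-c_n|\ge(LD-1)(R_n+S_{mn})$. So the distance between $\supp f_m$ and the projection of $Q^{(n)}$ on the $\xi$-axis is at least
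\begin{equation}\label{eq:gap}
(LD-1)S_{mn}-(A+2)R_n-AR_m\ge\tfrac12LD\,S_{mn}.
\end{equation}
In particular the supports of the $f_n$ are disjoint, and the series for $f$ converges in $C^1$. By concavity of $\omega$,
\[
|f_n'(\xi)-f_n'(\xi')|\le C\omega(R_n)\min\Big(1,\frac{|\xi-\xi'|}{R_n}\Big)\le C\omega(|\xi-\xi'|).
\]
At most two bumps contribute to $f'(\xi)-f'(\xi')$, so $f'$ satisfies the same bound with twice the constant.

Fix a smooth bounded convex domain $\Omega_0$ in the upper half-plane which contains $(-2,2)\times(0,2)$. Let $\Omega$ be the domain obtained by replacing the boundary segment $[-2,2]\times\{0\}$ with the graph of $f$. For small $R_0$, its boundary is a wire of class $C^{1,\omega}$ which is smooth except at $(X_\infty,0)$. Moreover all the rectangles $Q^{(n)}$ lie in $\Omega\cap([-1,1]\times(0,1))$. Let $b$ be the field \eqref{eq:planar} of $\Omega$.

\begin{lemma}\label{lem:family}
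If $L$ is large and then $R_0$ is small, the following holds for every element of $\cK$ and every $n$. The rescaled field $b_n(z):=R_n\,b\big((c_n,0)+R_nz\big)$ satisfies the hypotheses of Lemma~\ref{lem:passage} with $\eps=\eps_n$.
\end{lemma}

\begin{proof}
On $Q^{(n)}$, formula \eqref{eq:planar} gives $b=1/\eta+b_\infty+\sum_m\beta_m$. Here $0\le b_\infty\le\pi$ is the contribution of $\{\eta>0\}\setminus\Omega_0$, and
\[
\beta_m(z):=\frac12\int_\R\int_0^{f_m(a)}\frac{\d u\,\d a}{|z-(a,u)|^3}.
\]
After rescaling, $\beta_n$ becomes $\eps_n\beta_g$ up to an error $C\eps_n^2$, and $b_\infty$ contributes at most $\pi R_n\le\pi\eps_nR_0/\omega(R_0)$. For $m\ne n$, \eqref{eq:gap} gives
\[
R_n|\beta_m|\le\frac C{L^3}\,\frac{R_n\eps_mR_m^2}{S_{mn}^3}\qquad\text{on }Q^{(n)}.
\]

If $m>n$, then $\eps_m\le\eps_n$, $S_{mn}\ge R_n/2$ and $S_{mn}\ge(m-n)R_m$. So the last fraction is at most $2\eps_n(m-n)^{-2}$.

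If $m<n$, then $R_n\eps_m\le\eps_nR_m$ by concavity. Moreover $R_j\ge e^{-2}R_m$ for $0\le j-m\le1/\eps_m$, so that $S_{mn}\ge e^{-2}R_m\min(n-m,1/\eps_m)$. The last fraction is then at most $e^6\eps_n\big((n-m)^{-3}+\eps_m^3\big)$.

We sum over $m$ and use \eqref{eq:sums}. On $Q_L$ we obtain
\[
|b_n-1/\eta-\eps_n\beta_g|\le\eps_n\Big(\frac C{L^3}+C\omega(R_0)+\frac{\pi R_0}{\omega(R_0)}\Big).
\]
Choose $L$ so that Lemma~\ref{lem:passage} applies and $C/L^3\le1/(2L^2)$. Then choose $R_0$ so that $\omega(R_0)\le\eps_L$ and the other two terms add up to at most $1/(2L^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Take an element of $\cK$ and its wire. For each $n$ separately, launch a particle from $(X_n,R_n)$ with velocity $(-1,0)$, and follow it until $\phi$ has increased by $4\pi L$. By Lemmas~\ref{lem:passage} and~\ref{lem:family}, it stays in $Q^{(n)}$ and arrives, with velocity $(-1,0)$, at a point
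\begin{equation}\label{eq:arrival}
\big(X_n+(2LD+p_n')R_n,\ R_ne^{-q_n'\eps_n}\big),\qquad|p_n'|\le1,\quad\tfrac12\le q_n'\le2 .
\end{equation}
This defines a map $\Phi:\cK\to\cK$ by $\Phi\big((p_n,q_n)_n\big):=(p_n',q_n')_n$.

The map $\Phi$ is continuous. Indeed, each of $R_n$, $\eps_n$ and $c_n$ depends continuously on finitely many coordinates, and $\|f_n\|_\infty\to0$ uniformly on $\cK$. So $f$ varies continuously in the supremum norm. By \eqref{eq:planar}, the same holds for each $b_n$ on $Q_L$. The endpoint of the solution of \eqref{eq:ode} therefore varies continuously.

By the Schauder--Tychonoff theorem, $\Phi$ has a fixed point. For the corresponding wire, \eqref{eq:rec} shows that the point \eqref{eq:arrival} is $(X_{n+1},R_{n+1})$. The arcs thus join, with matching velocities, into a single trajectory. On the $n$-th arc we have $b\ge c/R_n$, so this arc is travelled in a time at most $CLR_n$. By \eqref{eq:sums} the total time is finite. The rectangles $Q^{(n)}$ shrink to $(X_\infty,0)\in\partial\Omega$, and the trajectory reaches this point.\qed

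\appendix
\section{Proof of Lemma~\ref{lem:K}}

Let $P(\xi,\eta):=(\xi^2+\eta^2)^{-3/2}$. Since $\xi_0$ is odd and $\eta_0$ is even,
\begin{equation}\label{eq:Kseries}
2K(-1)=\sum_{n\in\Z}\int_0^\pi\eta_0'\,\big[P(1+nD+\xi_0,\eta_0)-P(1+nD-\xi_0,\eta_0)\big]\d\phi .
\end{equation}

\medskip
\paragraph{\emph{Analyticity}}
The functions $\xi_0$, $\eta_0$ and $D$ are holomorphic in $k\ne0$. For $k$ in a small complex neighbourhood of a positive number, the real part of $(1+nD\pm\xi_0)^2+\eta_0^2$ is at least $c(1+n^2)$, uniformly in $\phi\in[0,\pi]$. So \eqref{eq:Kseries} converges uniformly there, and $K(-1)$ is real analytic in $k\in(0,\infty)$. It remains to show that $K(-1)>0$ for all small $k$. Below, the constants do not depend on $k$.

\medskip
\paragraph{\emph{The main term}}
Take $n=0$ and $0<\phi\le\pi/2$. Then $\xi_0<0$ and $\eta_0'>0$, so the integrand is positive. For small $k$ and $k\le\phi\le2k$ we have
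\[
1\le\eta_0\le2,\qquad\tfrac12\le-\xi_0\le4,\qquad\eta_0'\ge\tfrac12 .
\]
Hence this part of \eqref{eq:Kseries} is at least $ck$.

\medskip
\paragraph{\emph{The other terms}}
Restricting \eqref{eq:D} to $\theta\le\pi/3$ gives $D\ge e^{3/(2k)}$ for small $k$. For $0\le\phi\le\pi/2$ we have $\eta_0\le e^{1/k}$ and $|\xi_0|\le\frac\pi{2k}e^{1/k}$. So $|1+nD\pm\xi_0|\ge|n|D/2$ for $n\neq0$, and these terms contribute $O(e^{1/k}D^{-3})$.

For $\pi/2\le\phi\le\pi$ we take $\eta=\eta_0\ge e^{1/k}$ as the variable of integration. For every real $\xi$, comparison with an integral gives
\[
\sum_{n\in\Z}P(\xi+nD,\eta)\le\frac1{\eta^3}+\frac2{D\eta^2}.
\]
So this range contributes $O(e^{-1/k})$. Altogether $2K(-1)\ge ck-Ce^{-1/k}$, which is positive for small $k$.\qed

\end{document}
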